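\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}

\title[Large deviations of non-crossing polymers on a cylinder]
{The large deviation function of non-crossing polymers on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Kardar--Parisi--Zhang scaling, the large deviations of one directed
polymer on a long cylinder are described by the Derrida--Lebowitz function. For
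two non-crossing polymers, De Luca and Le Doussal recently predicted an analogue
by the replica method, and asked for an integrable discrete model from which to
derive it. We solve such a model, Poisson last passage percolation with $k$
disjoint paths, for every $k$ and every size of the cylinder. Its cumulant
generating function is given by a single polynomial Bethe equation. As an
application, we prove that on wide cylinders the rescaled generating function
converges near the origin to an explicit function $F_k$, which gives the
asymptotics of all cumulants. The function $F_1$ is that of Derrida and
Lebowitz, and $F_2$ has the predicted mean and variance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Directed polymers on a cylinder are among the basic finite-volume models in the
Kardar--Parisi--Zhang (KPZ) class. We study $k$ polymers at zero temperature
that share one environment and may not cross. Fix integers $N>k\ge1$ and
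$\ell\ge1$, and set
\[
L:=N+\ell,\qquad [N]:=\{1,\dots,N\}.
\]
Place $N$ lines around a cylinder, each carrying an independent Poisson process
of rate one. A path moves forward in time. At any moment it may step from line
$j$ to line $j+1$ for free, or from line $N$ to line $1$ at cost $\ell$. Its
weight is the number of Poisson points it collects minus its costs. Let $G_t$ be
the maximal total weight of $k$ paths on $[0,t]$ that share no Poisson point.
Paths that meet can exchange their tails, so it makes no difference whether
crossings are forbidden.

Equivalently, record the labels of the points in $[0,t]$, in order of time, as a
word $v$ in the alphabet $[N]$. Then $G_t=G(v)$, where
\begin{equation}\label{eq:G}
G(v):=\max_{u_1,\dots,u_k}\ \sum_{r=1}^k\bigl(|u_r|-\ell\operatorname{des}(u_r)\bigr).
\end{equation}
The maximum is over disjoint, possibly empty, subwords of $v$, and
$\operatorname{des}(u)$ counts the letters of $u$ that are strictly larger than
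the next one. The object of this paper is the cumulant generating function
\begin{equation}\label{eq:Lambda}
\Lambda(\gamma):=\lim_{t\to\infty}\frac1t\log\mathbb E\,e^{\gamma G_t},\qquad\gamma\in\R.
\end{equation}
We call its derivatives at zero the (long-time) cumulants.

For one polymer the answer is classical. Derrida and Lebowitz \cite{DL} computed
the corresponding function for the periodic totally asymmetric exclusion
process. They found that on large rings it is governed by a scaling function
which, in our normalization, has the parametric form
\begin{equation}\label{eq:DL}
s=\frac{\operatorname{Li}_{3/2}(B)}{\sqrt{2\pi}},\qquad
F_1(s)=-\frac{\operatorname{Li}_{5/2}(B)}{\sqrt{2\pi}}.
\end{equation}
Derrida and Appert \cite{DA} tested its universality, and Brunet and Derrida
\cite{BD} recovered it for the continuum polymer by the replica method.

The study of several non-crossing polymers goes back to the replica
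calculations of Kardar \cite{K} and of Emig and Kardar \cite{EK}, which concern
a positive density of lines. Very recently, De Luca and Le Doussal \cite{DLD}
treated two continuum polymers on a cylinder. They continued a nested Bethe
ansatz in the number of replicas and arrived at a new scaling function. Their
derivation is not rigorous, and it is carried out only for two polymers. They
point out that no microscopic confirmation is available, and they pose the
problem of finding an integrable periodic discrete model whose scaling limit
produces the two-polymer function \cite[Section 1.1]{DLD}. We show that
\eqref{eq:G} is integrable, and we compute its scaling function for every $k$.

\subsection{Cumulant generating function}
Our first result, Theorem \ref{thm:finite}, is exact in $N$, $\ell$, $k$ and
$\gamma$. It states that $\Lambda(\gamma)=\sum_{j=1}^N(z_j-1)$, where the $z_j$
solve
\begin{equation}\label{eq:Bethe intro}
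(z_j-1)^N=z_j^L\,\calD(z_j).
\end{equation}
Here $\calD$ is a Laurent polynomial with exponents between $1-k$ and $k-1$,
given in terms of the $z_j$ as a ratio of two Toeplitz determinants. For $k=1$
it is a constant, and \eqref{eq:Bethe intro} has the form of the Bethe equations
in \cite{DL}. No nested roots appear for larger $k$: the interaction between the
polymers is carried by the $2k-1$ coefficients of $\calD$.

We do not diagonalize a generator. We identify $G$ with a conserved quantity of
the multicolor box-ball system, whose level sets can be counted exactly. The
count leads to a discrete Toda lattice with a defect, and
\eqref{eq:Bethe intro} compares its spectra on the two sides of the defect.

\begin{remark}
For random box-ball systems, Kuniba, Lyu and Okado \cite{KLO} computed the means
of these conserved quantities and related them to the $Q$-system. Kuniba and Lyu
\cite{KL} proved a large deviation principle, with the rate function expressed
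through the Perron eigenvalue of a carrier chain. The thermodynamic Bethe ansatz
for general Gibbs weights is developed in \cite{KMP}. Proposition \ref{prop:Q}
below is a rigorous instance of that method. The main new step is the solution
of the resulting equations.
\end{remark}

\subsection{Convergence to the scaling function}
Set $\sigma:=\sqrt{\ell L/N}$. Our second result, Theorem \ref{thm:limit},
states that for $s$ in a neighborhood of zero,
\[
\frac{\ell^2\sigma}{L}\Lambda\Bigl(\frac s\sigma\Bigr)-k\ell s\ \longrightarrow\
F_k(s)=\int_\R p^2\log\bigl(1-D_s(p)e^{-p^2/2}\bigr)\frac{\dd p}{2\pi}
\]
as $\min\{N,\ell\}\to\infty$, together with all derivatives. The polynomial
$D_s$ has degree at most $2k-2$ and solves the explicit equation
\eqref{eq:fixed}. The limit does not depend on the behavior of $\ell/N$. For
$k=1$ we recover \eqref{eq:DL}, so that $F_1(s)=-s+\frac{\sqrt\pi}4s^2+O(s^3)$.
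For $k=2$ the solution has the two-parameter form \eqref{eq:k=2}, and
\begin{equation}\label{eq:F2}
F_2(s)=-4s+\frac{11\sqrt\pi}{16}s^2
+\Bigl(\frac16-\frac{61\pi}{64}+\frac{128\pi}{81\sqrt3}\Bigr)s^3+O(s^4).
\end{equation}
For $k\ge3$ we know of no earlier formula, rigorous or heuristic.

\begin{remark}
By \eqref{eq:F2}, passing from one polymer to two multiplies the finite-size
correction to the mean by $4$ and the variance by $11/4$. These are exactly the
ratios predicted in \cite[Section 1.3]{DLD}. The function of \cite{DLD}, like
ours and like the one in \cite{BD}, comes from a scalar Wiener--Hopf problem. We
expect it to equal $F_2$ after normalization, but we have compared only these
two coefficients. We also stress that the scaling limit is proved only near
$s=0$. This gives all cumulants but not the far tails, and we prove nothing
about the continuum polymer.
\end{remark}

\subsection*{Outline of the paper}
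Section \ref{sec:CGF} states the exact formula and the combinatorial input. The
proofs are in Section \ref{sec:proofs}. Section \ref{sec:limit} treats the
scaling limit. Appendix \ref{sec:app} collects identities for Toeplitz
determinants.

\subsection*{Statement on the usage of AI}
The arguments and the text of this paper were produced by an AI model. They have
not been verified by computer.

\section{Cumulant generating functions}\label{sec:CGF}

Let $P(w)=\prod_{j=1}^N(w-z_j)$ be a monic polynomial. For a Laurent polynomial
$g(y)$, set
\[
\langle g\rangle:=\oint g(y)\frac{y^L}{P(y)}\frac{\dd y}{2\pi\ii y},\qquad
T_m[g]:=\det\bigl(\langle y^{r-c}g\rangle\bigr)_{r,c=1}^m,\qquad T_0[g]:=1.
\]
The contour is a circle around $0$ that encloses all the $z_j$. When
$T_k[1]\ne0$, define
\begin{equation}\label{eq:calD}
\calD_P(w):=(1-e^{-\gamma})\,
\frac{T_{k-1}\bigl[(1-e^{-\gamma}y/w)(1-w/y)\bigr]}{T_k[1]}.
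\end{equation}
This is a Laurent polynomial in $w$ with exponents between $1-k$ and $k-1$. The
main result of this section is the following.

\begin{theorem}\label{thm:finite}
The limit \eqref{eq:Lambda} exists and is real analytic on $\R$. For every
$\gamma\in\R$ there are real polynomials $P(w)=\prod_{j=1}^N(w-z_j)$ and
$\widehat P(w)$ such that $T_k[1]>0$,
\begin{equation}\label{eq:Bethe}
(w-1)^N-w^L\calD_P(w)=P(w)\widehat P(w),
\end{equation}
and
\begin{equation}\label{eq:three}
\Lambda(\gamma)=\sum_{j=1}^N(z_j-1),\qquad
\widehat P(0)=e^{-k\gamma},\qquad |\widehat P(1)|=e^{-kL\gamma/N}.
\end{equation}
As $\gamma\to0$ we have $P(w)\to(w-1)^N$. For small $|\gamma|$, $P$ is the only
monic polynomial of degree $N$ near $(w-1)^N$ that solves \eqref{eq:Bethe} for
some polynomial $\widehat P$.
\end{theorem}

\begin{remark}
By analyticity, the solution near $\gamma=0$ determines $\Lambda$ on all of
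$\R$. By the G\"artner--Ellis theorem, $G_t/t$ satisfies a large deviation
principle whose rate function is the Legendre transform of $\Lambda$.
\end{remark}

\subsection{Carriers and rigged configurations}
We use the product of tableaux and Knuth equivalence as in \cite{F}, and
identify a tableau with its row or column reading word. Let $\calB$ be the set
of semistandard tableaux with $k$ rows of length $\ell$ and entries in $[N]$.
For a letter $x$ and $b\in\calB$, the product $x\cdot b$ has shape
$(\ell+1,\ell^{k-1})$ or $(\ell^k,1)$. Set $\varepsilon(x,b):=0$ in the first
case and $\varepsilon(x,b):=1$ in the second. Reverse row insertion gives a
unique factorization
\begin{equation}\label{eq:R}
x\cdot b=b'\cdot y,\qquad b'\in\calB,\quad y\in[N].
\end{equation}
Given a word $v=x_n\cdots x_1$ and $b_0\in\calB$, define the \emph{carriers}
$b_1,\dots,b_n$ by $x_j\cdot b_{j-1}=b_j\cdot y_j$, and the \emph{energy} by
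\[
E(v;b_0):=\sum_{j=1}^n\varepsilon(x_j,b_{j-1}).
\]

\begin{proposition}\label{prop:carrier}
For every word $v$ of length $n$ and every $b_0\in\calB$,
\[
0\le G(v)-\bigl(n-E(v;b_0)\bigr)\le k\ell.
\]
\end{proposition}

For related descriptions of box-ball invariants by paths, see \cite{LPS,LLPS}.

A word is \emph{highest} if each of its suffixes contains at least as many
letters $j$ as letters $j+1$, for all $j$. Let $b_+\in\calB$ have row $r$ filled
with $r$. For a finitely supported array $m=(m_{a,i})_{1\le a<N,\,i\ge1}$, set
\[
E_{a,i}:=\sum_{j\ge1}\min\{i,j\}m_{a,j},\qquad
\nu_{a,i}:=n\delta_{a,1}+E_{a-1,i}-2E_{a,i}+E_{a+1,i},
\]
with $E_{0,i}=E_{N,i}=0$. Call $m$ an \emph{$n$-configuration} if all $m_{a,i}$
and $\nu_{a,i}$ are non-negative integers. We rely on the following result. The
count is from \cite{KKR,KSS} and the statement on the energy is from \cite{Sa}.
See \cite[Section 2.3]{KLO} for a formulation in the present conventions.

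\begin{theorem}\label{thm:KKR}
The highest words of length $n$ are partitioned into classes indexed by the
$n$-configurations. The class of $m$ has
$\prod_{a,i}\binom{m_{a,i}+\nu_{a,i}}{m_{a,i}}$ elements, and each of them
satisfies $E(v;b_+)=E_{k,\ell}$.
\end{theorem}

\subsection{A $Q$-system with a defect}
Set $\zeta_{k,i}:=e^{-\gamma\min\{i,\ell\}}$, and $\zeta_{a,i}:=1$ for $a\ne k$.
Consider
\begin{equation}\label{eq:Q}
Q_{a,i}^2=Q_{a,i-1}Q_{a,i+1}+\zeta_{a,i}Q_{a-1,i}Q_{a+1,i},
\qquad 1\le a<N,\ i\ge1,
\end{equation}
with boundary values $Q_{0,i}=Q_{N,i}=Q_{a,0}=1$. We call \eqref{eq:Q} with all
$\zeta_{a,i}$ replaced by $1$ the \emph{free} system. By the Jacobi--Trudi and
Desnanot--Jacobi identities, the rectangular Schur polynomials
$s_{(i^a)}(z_1,\dots,z_N)$ solve the free system, with boundary value
$(z_1\cdots z_N)^i$ at $a=N$.

\begin{proposition}\label{prop:Q}
For every $\gamma\in\R$, the system \eqref{eq:Q} has a solution with
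\begin{equation}\label{eq:Qbound}
1\le Q_{a,i}\le e^{|\gamma|\ell a(N-a)/2}s_{(i^a)}(1,\dots,1),\qquad
\frac{Q_{a,i+1}}{Q_{a,i}}\downarrow1\quad\text{as }i\to\infty,
\end{equation}
and such that $\Lambda(\gamma)=e^\gamma Q_{1,1}-N$. Moreover, $\Lambda$ is real
analytic on $\R$.
\end{proposition}

\section{Proofs for the cumulant generating functions}\label{sec:proofs}

We prove Propositions \ref{prop:carrier} and \ref{prop:Q} in Sections
\ref{sec:carrier} and \ref{sec:Q}. Section \ref{sec:Lax} gives a conserved
polynomial for the free system. In Section \ref{sec:Bethe} we use it to deduce
Theorem \ref{thm:finite}.

\subsection{The carrier}\label{sec:carrier}
For $j\in[N]^k$, let $I_v(j)$ be the maximal total length of $k$ disjoint weakly
increasing subwords of $v$, where the $r$-th subword has all its letters at
least $j_r$. Write $j^{r,x}$ for $j$ with its $r$-th entry replaced by $x$.

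The function $I_v$ depends only on the Knuth class of $v$. To see this, assume
$j_1\le\cdots\le j_k$ and introduce new letters $j_r':=j_r-1+r/(k+1)$. For
$M>|v|$, the maximal total length of $k$ disjoint weakly increasing subwords of
$(j_k')^M\cdots(j_1')^Mv$ is $kM+I_v(j)$. This length is a Knuth invariant by
Greene's theorem \cite{G}.

\begin{proof}[Proof of Proposition \ref{prop:carrier}]
For a function $\Phi$ on $[N]^k$, set
\[
(\calM_x\Phi)(j):=\max\Bigl\{\Phi(j),\
\max_r\bigl(1-\ell\,\mathbf 1_{\{j_r>x\}}+\Phi(j^{r,x})\bigr)\Bigr\}.
\]
These operators are monotone and commute with the addition of constants. By
dynamic programming,
$G(x_n\cdots x_1)=(\calM_{x_n}\cdots\calM_{x_1}0)(1,\dots,1)$. For $b\in\calB$
we have $0\le I_b\le k\ell=I_b(1,\dots,1)$. It therefore suffices to show, in
the notation of \eqref{eq:R}, that
\begin{equation}\label{eq:step}
\calM_xI_b=I_{b'}+1-\varepsilon(x,b).
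\end{equation}

A weakly increasing subword of an element of $\calB$ has at most $\ell$ letters.
Discarding the $r$-th subword thus gives
\begin{equation}\label{eq:closed}
I_{b'}(j^{r,1})-\ell\le I_{b'}(j).
\end{equation}
Next,
\begin{equation}\label{eq:closure}
(\calM_xI_b)(j)=\max\Bigl\{I_{xb}(j),\ \max_rI_{xb}(j^{r,1})-\ell\Bigr\}.
\end{equation}
The inequality $\le$ is clear, as is $I_{xb}\le\calM_xI_b$. For the remaining
bound, take an optimal family for $I_{xb}(j^{r,1})$. If its $r$-th subword uses
the initial letter $x$, its total length is at most $1+I_b(j^{r,x})$. Otherwise
that subword lies in $b$, and discarding it shows that the total length is at
most $I_{xb}(j)+\ell$. This proves \eqref{eq:closure}, in which we may replace
$I_{xb}$ by $I_{b'y}$.

Suppose that $\varepsilon=1$. Then $y$ is smaller than every entry in the last
column of $b'$. Read $b'$ by columns. A subword ending with the final letter $y$
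avoids the last column, and the other $k-1$ subwords use at most $k-1$ of its
$k$ entries. We may therefore replace $y$ by an unused entry of that column.
Hence $I_{b'y}=I_{b'}$, and \eqref{eq:step} follows from \eqref{eq:closed} and
\eqref{eq:closure}.

Suppose that $\varepsilon=0$. Since $I_{b'y}\le I_{b'}+1$, the inequality $\le$
in \eqref{eq:step} follows in the same way. For the converse, read $b'$ by rows.
The first row then comes last, and $y$ is at least as large as its entries.
Assume $j_1\le\cdots\le j_k$ and take an optimal family for $I_{b'}(j)$. If one
of its subwords meets the first row, append $y$ to that subword and we are done.

Otherwise the union $S$ of the family lies in the other $k-1$ rows. Give each
letter of $S$ the \emph{rank} $r$ if the longest strictly decreasing subword of
$S$ starting with it has length $r$. Then $r\le k-1$, and the letters of rank
$r$ form a weakly increasing subword. They are all at least $j_r$, because a
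strictly decreasing subword of length $r$ meets $r$ different members of the
family. Thus $S$ is covered without the $k$-th subword, which can instead be the
first row followed by $y$. So $I_{b'y}(j^{k,1})-\ell\ge I_{b'}(j)+1$.
\end{proof}

\subsection{The free energy}\label{sec:Q}
\begin{proof}[Proof of Proposition \ref{prop:Q}]
The proof has four steps.

\smallskip\noindent(i) \emph{Reduction to highest words.}
The crystal operator $\tilde e_j$ pairs letters $j+1$ with later letters $j$ as
brackets, and changes the leftmost unpaired $j+1$ into $j$. These operators
commute with the map $(x,b)\mapsto(b',y)$ of \eqref{eq:R} and preserve
$\varepsilon$ \cite{Sh}. Let $b_-\in\calB$ have its rows filled with
$N-k+1,\dots,N$. It has no unpaired letter $j$ for any $j<N$, so
$\tilde e_j(vb_-)=\tilde e_j(v)b_-$ whenever $\tilde e_j(v)$ is defined. Hence
$E(v;b_-)$ is constant on each connected component of the crystal of words of
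length $n$.

A component contains exactly one highest word. It is in bijection with the
semistandard tableaux of some shape, so it has at most $(n+1)^{N^2}$ elements.
By Proposition \ref{prop:carrier} and Theorem \ref{thm:KKR},
\begin{equation}\label{eq:Zn}
\sum_{|v|=n}e^{\gamma G(v)}=e^{\gamma n+O(\log n)}Z_n,\qquad
Z_n:=\sum_me^{-\gamma E_{k,\ell}}\prod_{a,i}\binom{m_{a,i}+\nu_{a,i}}{m_{a,i}},
\end{equation}
where $m$ ranges over the $n$-configurations.

\smallskip\noindent(ii) \emph{Construction of $Q$.}
Fix $M$, and consider \eqref{eq:Q} for $i\le M$ with the convention
$Q_{a,M+1}=Q_{a,M}$. The square root of the right-hand side defines a monotone
map, and the constant $1$ is a subsolution. The upper bound in
\eqref{eq:Qbound} is a supersolution. Indeed, $s_{(i^a)}(1,\dots,1)$ solves the
free system and is non-decreasing in $i$, and $a(N-a)$ has second difference
$-2$. Iterating from $1$ yields a solution $Q^{(M)}$ between these bounds.

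Let $Q$ be a subsequential limit of $Q^{(M)}$ as $M\to\infty$. It solves
\eqref{eq:Q}. The sequence $\log Q_{a,i}$ is concave in $i$, non-negative and
$O(\log i)$, so its increments decrease to zero. This proves \eqref{eq:Qbound}.

\smallskip\noindent(iii) \emph{The growth rate of $Z_n$.}
On arrays indexed by $1\le a<N$ and $1\le i\le M$, define the symmetric
operators
\[
(Cf)_{a,i}:=2f_{a,i}-f_{a-1,i}-f_{a+1,i},\qquad
(Kf)_{a,i}:=2f_{a,i}-f_{a,i-1}-f_{a,i+1},
\]
where $f_{0,i}=f_{N,i}=f_{a,0}=0$ and $f_{a,M+1}=f_{a,M}$. The inverse of $K$
has kernel $\min\{i,j\}$. So for $m$ supported on $i\le M$, the definition of
$\nu$ is equivalent to
\begin{equation}\label{eq:balance}
Cm+K\nu=n\delta_{(1,1)},
\end{equation}
together with $\nu_{a,i}=\nu_{a,M}$ for $i>M$.

Put $U:=\log Q$ and $\theta_{a,i}:=\zeta_{a,i}Q_{a-1,i}Q_{a+1,i}/Q_{a,i}^2\in(0,1)$.
Then $-\log\theta=CU-\log\zeta$. Also $-\log(1-\theta)\le KU$, because
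$U_{a,M+1}\ge U_{a,M}$. By \eqref{eq:balance},
\begin{equation}\label{eq:dual}
-\gamma E_{k,\ell}-\sum_{a,\,i\le M}
\bigl(m_{a,i}\log\theta_{a,i}+\nu_{a,i}\log(1-\theta_{a,i})\bigr)
\le\sum_{a,\,i\le M}U_{a,i}(Cm+K\nu)_{a,i}=nU_{1,1}.
\end{equation}
Since $\binom{m+\nu}m\le\theta^{-m}(1-\theta)^{-\nu}$, each term of $Z_n$ is at
most $Q_{1,1}^n$. The conditions $\nu\ge0$ force $\sum_ii\,m_{a,i}\le n$ for
every $a$, so there are $e^{O(\sqrt n)}$ terms. Hence
$\limsup n^{-1}\log Z_n\le\log Q_{1,1}$.

For the lower bound, define $\theta$ from $Q^{(M)}$ instead. Then
\eqref{eq:dual} is an equality. Run the following random walk from $(1,1)$. At
$(a,i)$ it moves to each of $(a\pm1,i)$ with probability $\theta_{a,i}/2$, and
to each of $(a,i\pm1)$ with probability $(1-\theta_{a,i})/2$. A move to $i=M+1$
is replaced by staying put, and the walk is killed when $a\in\{0,N\}$ or $i=0$.

Let $2g_{a,i}\in(0,\infty)$ be the expected number of visits to $(a,i)$, and set
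$m^*:=\theta g$ and $\nu^*:=(1-\theta)g$. Counting arrivals at each site gives
$Cm^*+K\nu^*=\delta_{(1,1)}$. So for large $n$ the array $\lfloor nm^*\rfloor$
is an $n$-configuration, with $\nu=n\nu^*+O(1)$. Since
$\theta=m^*/(m^*+\nu^*)$, Stirling's formula and the equality in
\eqref{eq:dual} show that its term in $Z_n$ is $(Q^{(M)}_{1,1})^ne^{o(n)}$.
Letting $M\to\infty$ along the subsequence, we obtain
$n^{-1}\log Z_n\to\log Q_{1,1}$.

\smallskip\noindent(iv) \emph{Conclusion.}
We have $\mathbb Ee^{\gamma G_t}=e^{-Nt}\sum_n(t^n/n!)\sum_{|v|=n}e^{\gamma G(v)}$.
So \eqref{eq:Zn} gives $\Lambda(\gamma)=e^\gamma Q_{1,1}-N$. Now choose $b_0$ in
a closed communicating class of the carrier chain on $\calB$. By Proposition
\ref{prop:carrier}, $e^\gamma Q_{1,1}$ is the Perron eigenvalue of the
irreducible matrix on this class that gives the transition \eqref{eq:R} the
weight $e^{\gamma(1-\varepsilon)}$. This eigenvalue is simple, hence real
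analytic in $\gamma$.
\end{proof}

\subsection{A conserved polynomial}\label{sec:Lax}
Let $(X_{a,i})_{0\le a\le N}$ be a positive array with $X_{0,i}=1$. For a time
$i$, set
\begin{equation}\label{eq:coeff}
r_a:=\frac{X_{a,i+1}}{X_{a,i}},\qquad d_a:=\frac{r_{a+1}}{r_a},\qquad
\theta_a:=\frac{X_{a-1,i}X_{a+1,i}}{X_{a,i}^2},\qquad c_a:=d_a\theta_a,
\end{equation}
with $\theta_a=c_a=0$ for $a\in\{0,N\}$. Define polynomials by $A_0=1$ and
\begin{equation}\label{eq:rec}
A_{a+1}=(w-d_a)A_a+c_awA_{a-1},\qquad 0\le a<N.
\end{equation}
We call these the polynomials of $X$ at time $i$. The next lemma is the known
isospectrality of the $Q$-system, viewed as a discrete relativistic Toda lattice
\cite{DFK,KMZ}. We include the short proof.

\begin{lemma}\label{lem:Lax}
If $X$ solves the free system at time $i$ and $X_{N,i}^2=X_{N,i-1}X_{N,i+1}$,
then $A_N$ is the same at times $i-1$ and $i$.
\end{lemma}

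\begin{proof}
Mark the quantities at time $i-1$ with a minus sign. The hypotheses say that
$r_a=(1-\theta_a)r_a^-$ for $0\le a\le N$. Hence
$d_a(1-\theta_a)=d_a^-(1-\theta_{a+1})$. The definitions also give
$c_a^-=\theta_ad_{a-1}^-$.

Put $B_a:=A_a^-+c_a^-A_{a-1}^-$, so that $A_{a+1}^-=wB_a-d_a^-A_a^-$. Then
\[
B_{a+1}=wB_a-d_a(1-\theta_a)A_a^-,\qquad
B_a-\theta_awB_{a-1}=(1-\theta_a)A_a^-.
\]
Eliminating $A_a^-$ shows that $B_a$ solves \eqref{eq:rec} at time $i$. Thus
$A_N=B_N=A_N^-$.
\end{proof}

\subsection{The Bethe equation}\label{sec:Bethe}
\begin{proof}[Proof of Theorem \ref{thm:finite}]
Write $q:=e^\gamma$, and take $Q$ from Proposition \ref{prop:Q}. The defect can
be removed on either side of $i=\ell$. Set
\[
X_{a,i}:=q^{i\min\{a,k\}}Q_{a,i}\quad(0\le i\le\ell+1),\qquad
\widetilde X_{a,i}:=q^{\ell\min\{a,k\}}Q_{a,i}\quad(i\ge\ell).
\]
Then $X$ solves the free system for $1\le i\le\ell$, and $\widetilde X$ solves
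it for $i>\ell$. Let $A_a$ and $\widetilde A_a$ be the polynomials of $X$ and
$\widetilde X$ at time $\ell$, and let $r_a,d_a,c_a$ refer to $X$ at time
$\ell$.

\smallskip\noindent(i) \emph{The two spectra.}
Define $P(w):=\sum_{a=0}^N(-1)^aX_{a,1}w^{N-a}$, with zeros $z_j$. Then
$\sum_jz_j=qQ_{1,1}$, which is the first identity in \eqref{eq:three}, and
$\prod_jz_j=q^k$. The arrays $X_{a,i}$ and $s_{(i^a)}(z)$ agree for $i=0,1$ and
for $a=0,N$, and they solve the same recursion. So they agree for $i\le\ell+1$.

For $n>-L$, $\langle y^n\rangle$ is the complete symmetric polynomial
$h_{\ell+n}(z)$, understood as zero for negative index. By the Jacobi--Trudi
formula,
\[
T_a[1]=X_{a,\ell}>0,\qquad T_a[y]=X_{a,\ell+1}>0.
\]
Thus Lemma \ref{lem:Toeplitz} applies, and its polynomials are our $A_a$. Since
$\langle y^{-j}P\rangle=0$ for $0\le j<N$, we have $A_N=P$.

For $\widetilde X$, \eqref{eq:Qbound} shows that as $i\to\infty$ the
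coefficients in \eqref{eq:coeff} satisfy $d_a\to1$ and $c_a\to0$. By Lemma
\ref{lem:Lax}, $\widetilde A_N=(w-1)^N$.

\smallskip\noindent(ii) \emph{Matching at the defect.}
We have $\widetilde X_{a,\ell}=X_{a,\ell}$ and
$\widetilde X_{a,\ell+1}=q^{-\min\{a,k\}}X_{a,\ell+1}$. So at time $\ell$,
\begin{equation}\label{eq:kick}
\widetilde r_a=q^{-\min\{a,k\}}r_a,\qquad
(\widetilde d_a,\widetilde c_a)=
\begin{cases}(d_a/q,\,c_a/q),&a<k,\\(d_a,\,c_a),&a\ge k.\end{cases}
\end{equation}
It follows that $\widetilde A_a(w)=q^{-a}A_a(qw)$ for $a\le k$.

Put $\Delta_a:=\widetilde A_aA_{a-1}-\widetilde A_{a-1}A_a$ and
$\lambda_a:=\langle yA_a\rangle$. Taking $x=qw$ in \eqref{eq:CD} gives
$\Delta_k=\lambda_{k-1}w^{k-1}\calD_P(w)$. For $k\le a<N$ the two families obey
the same recursion, so $\Delta_{a+1}=-c_aw\Delta_a$. Since also
$\lambda_a=-c_a\lambda_{a-1}$, we obtain, with $\lambda:=\lambda_{N-1}\ne0$,
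\begin{equation}\label{eq:Wronskian}
(w-1)^NA_{N-1}-\widetilde A_{N-1}P=\lambda w^{N-1}\calD_P.
\end{equation}

The orthogonality relations of $A_{N-1}$ say that
$\oint y^n\,y^{\ell+1}A_{N-1}(y)P(y)^{-1}\dd y=0$ for $0\le n\le N-2$. So the
remainder of $w^{\ell+1}A_{N-1}$ modulo $P$ is a constant. Taking $n=N-1$ shows
that this constant is $\lambda$. That is,
\begin{equation}\label{eq:rem}
w^{\ell+1}A_{N-1}=\lambda+PV
\end{equation}
for a polynomial $V$. Multiplying \eqref{eq:Wronskian} by $w^{\ell+1}$ now
yields \eqref{eq:Bethe}, with
\[
\widehat P=\lambda^{-1}\bigl(w^{\ell+1}\widetilde A_{N-1}-(w-1)^NV\bigr).
\]

\smallskip\noindent(iii) \emph{The values of $\widehat P$.}
Setting $w=0$ in \eqref{eq:Bethe} gives $\widehat P(0)=q^{-k}$. The product of
the zeros of $A_a$ is $r_a$. So by \eqref{eq:rec}, with zeros counted with
multiplicity,
\[
\prod_{A_{a+1}(x)=0}A_a(x)=\prod_{A_a(x)=0}A_{a+1}(x)
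=c_a^ar_a\prod_{A_a(x)=0}A_{a-1}(x).
\]
Hence $\prod_jA_{N-1}(z_j)=\Pi:=\prod_{a=1}^{N-1}c_a^ar_a$, and \eqref{eq:rem}
gives $\lambda^N=q^{k(\ell+1)}\Pi$. The same calculation for $\widetilde A$,
combined with \eqref{eq:kick}, gives $\widetilde A_{N-1}(1)^N=q^{-k(N-1)}\Pi$.
Therefore $\widehat P(1)^N=(\widetilde A_{N-1}(1)/\lambda)^N=q^{-kL}$.

\smallskip\noindent(iv) \emph{Small $\gamma$.}
As $\gamma\to0$, \eqref{eq:Qbound} shows that the coefficients of $P$ are
bounded and that $T_k[1]$ is bounded away from zero. Thus the coefficients of
$\calD_P$ are $O(\gamma)$, and \eqref{eq:Bethe} forces $z_j\to1$. The remainder
modulo $P$ of the left-hand side of \eqref{eq:Bethe} is analytic in
$(P,\gamma)$ near $((w-1)^N,0)$, and it equals $(w-1)^N-P$ at $\gamma=0$. The
implicit function theorem gives the local uniqueness.
\end{proof}

\section{Convergence to the scaling function}\label{sec:limit}

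Fix $k\ge1$. Let $D$ be a complex polynomial of degree at most $2k-2$, and write
$\|D\|$ for the sum of the moduli of its coefficients. For small $\|D\|$, set
\[
W_D(p):=1-D(p)e^{-p^2/2},\qquad
R_D(x):=\exp\Bigl(\frac1{2\pi\ii}\int_\R\frac{\log W_D(p)}{p-x}\dd p\Bigr),
\quad\operatorname{Im}x<0,
\]
with the principal logarithm. For a polynomial $g(x)$, define the Hankel
determinants
\[
H_m[g]:=\det\Bigl(\int_{\R-\ii}x^{r+c}g(x)R_D(x)e^{-x^2/2}
\frac{\dd x}{2\pi}\Bigr)_{r,c=0}^{m-1},\qquad H_0[g]:=1.
\]
Consider the following system of $2k-1$ equations for the coefficients of $D$:
\begin{equation}\label{eq:fixed}
D(p)=s\,\frac{H_{k-1}[(p-x)(p-x-\ii s)]}{H_k[1]}.
\end{equation}

\begin{theorem}\label{thm:limit}
There exist $\delta_k,s_k>0$ such that for every complex $s$ with $|s|<s_k$,
equation \eqref{eq:fixed} has a unique solution $D_s$ with $\|D_s\|\le\delta_k$.
The function
\[
F_k(s):=\int_\R p^2\log W_{D_s}(p)\frac{\dd p}{2\pi}
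\]
is holomorphic on this disc, and $F_k'(0)=-k^2$. With $\sigma=\sqrt{\ell L/N}$,
as $\min\{N,\ell\}\to\infty$,
\begin{equation}\label{eq:limit}
\frac{\ell^2\sigma}L\Lambda\Bigl(\frac s\sigma\Bigr)-k\ell s\longrightarrow F_k(s)
\end{equation}
locally uniformly for $s\in(-s_k,s_k)$, together with all derivatives. In
particular,
\[
\Lambda'(0)=\frac{kL}\ell-\bigl(k^2+o(1)\bigr)\frac L{\ell^2},\qquad
\Lambda^{(n)}(0)=\bigl(F_k^{(n)}(0)+o(1)\bigr)\frac{L\sigma^{n-1}}{\ell^2},\quad n\ge2.
\]
\end{theorem}

The proof rewrites \eqref{eq:Bethe} as a fixed point equation on a circle
through a saddle point. This equation converges to \eqref{eq:fixed}. Contour
integrals of this kind are familiar for one polymer; see for example \cite{PM}.
Throughout the section, limits are taken as $\min\{N,\ell\}\to\infty$, and
bounds are asserted for $\min\{N,\ell\}$ large enough.

\subsection{Asymptotics near the saddle point}
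Set
\[
f(w):=\frac{w^L}{(w-1)^N},\qquad w_c:=\frac L\ell,\qquad
\omega(p):=w_ce^{\ii p/\sigma},\qquad\varphi(p):=\frac{f(\omega(p))}{f(w_c)}.
\]
Note that $\sigma\to\infty$ and $L/(N\sigma)=\sqrt{1/N+1/\ell}\to0$.

\begin{lemma}\label{lem:phi}
We have $\varphi(p)\to e^{-p^2/2}$ for every $p\in\C$. For every $n$ there is a
constant $C_n$ such that $|\varphi(x-\ii\eta)|\le C_n(1+|x|)^{-n}$ for
$x\in[-\pi\sigma,\pi\sigma]$ and $\eta\in\{0,1\}$.
\end{lemma}

\begin{proof}
Taylor expansion gives
\[
\log\varphi(p)=\frac{\ii\ell p}\sigma
-N\log\Bigl(1+\frac\ell N\bigl(1-e^{-\ii p/\sigma}\bigr)\Bigr)
=-\frac{p^2}2+O\Bigl(\frac L{N\sigma}\Bigr).
\]
With $\rho:=e^{-\eta/\sigma}\ell/L$, we have
\[
|\varphi(x-\ii\eta)|=\varphi(-\ii\eta)
\Bigl(1+\frac{4\rho}{(1-\rho)^2}\sin^2\frac x{2\sigma}\Bigr)^{-N/2},
\qquad\frac\rho{(1-\rho)^2}\sim\frac{\sigma^2}N.
\]
This is at most $C(1+cx^2/N)^{-N/2}$ for some $C,c>0$, and hence at most
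$C(1+cx^2/n)^{-n/2}$ once $N\ge n$.
\end{proof}

\subsection{Convergence of the fixed point equation}
To a polynomial $D$ of degree at most $2k-2$ we associate the Laurent polynomial
$\calD$ determined by
\begin{equation}\label{eq:coord}
f(w_c)\calD(\omega(p))=e^{-\ii(k-1)p/\sigma}
D\bigl(-\ii\sigma(e^{\ii p/\sigma}-1)\bigr).
\end{equation}
This is a linear bijection onto the Laurent polynomials with exponents between
$1-k$ and $k-1$. For real $p$, the right-hand side converges to $D(p)$ and is
bounded by $\|D\|(1+|p|)^{2k-2}$.

Put $W:=1-f\calD$. By Lemma \ref{lem:phi}, for $\|D\|$ below a constant that
depends only on $k$, we have $|f\calD|\le1/2$ on the circle $|w|=w_c$, and
\begin{equation}\label{eq:logW}
\log W(\omega(p))\to\log W_D(p),\qquad
|\log W(\omega(p))|\le C\|D\|(1+|p|)^{-4},\quad|p|\le\pi\sigma.
\end{equation}
By Rouch\'e's theorem, $(w-1)^N-w^L\calD$ has exactly $N$ zeros inside the
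circle. Write it as $P_D\widehat P_D$, where $P_D$ is the monic polynomial with
these zeros. On the circle,
\begin{equation}\label{eq:WH}
\log W=\log\frac{P_D(w)}{(w-1)^N}+\log\widehat P_D(w).
\end{equation}
The first term is holomorphic outside the circle and vanishes at infinity. A
suitable branch of the second is holomorphic inside.

Let $\Xi_{N,\ell}(D,s)$ be the polynomial associated by \eqref{eq:coord} with
the Laurent polynomial \eqref{eq:calD}, evaluated at $P=P_D$ and
$\gamma=s/\sigma$. Let $\Xi(D,s)$ be the right-hand side of \eqref{eq:fixed}.

\begin{lemma}\label{lem:Xi}
There is $\delta_k>0$ such that, on $\{\|D\|<2\delta_k,\ |s|<1\}$, the maps
$\Xi_{N,\ell}$ are holomorphic, satisfy $\|\Xi_{N,\ell}(D,s)\|\le C|s|$ with $C$
depending only on $k$, and converge locally uniformly to $\Xi$.
\end{lemma}

\begin{proof}
We compute $\langle\cdot\rangle$ on the circle $y=\omega(x)$ with
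$x\in[-\pi\sigma,\pi\sigma]-\ii$. There $y^L/P_D(y)=f(w_c)\varphi(x)R(x)$, where
$R(x):=(y-1)^N/P_D(y)$. By \eqref{eq:WH} and Cauchy's formula,
\[
\log R(x)=\int_{-\pi\sigma}^{\pi\sigma}
\frac{\log W(\omega(p))}{\sigma(1-e^{\ii(x-p)/\sigma})}\frac{\dd p}{2\pi}.
\]
The denominator has modulus at least $1$ and tends to $\ii(p-x)$. By
\eqref{eq:logW}, $R$ is uniformly bounded and $R(x)\to R_D(x)$.

Andr\'eief's identity gives
\[
\frac{\sigma^{m^2}}{f(w_c)^m}T_m[g]=\frac1{m!}\int
\prod_{r<c}\Bigl(2\sigma\sin\frac{x_r-x_c}{2\sigma}\Bigr)^2
\prod_{r=1}^mg(\omega(x_r))R(x_r)\varphi(x_r)\frac{\dd x_r}{2\pi}.
\]
It gives the same expression for $H_m$, with $\prod_{r<c}(x_r-x_c)^2$ and the
limiting weight. For $w=\omega(p)$ with $p$ fixed and real, we have
\[
\sigma^2(1-e^{-s/\sigma}y/w)(1-w/y)\to(p-x)(p-x-\ii s),
\]
and the left-hand side is $O((1+|x|)^2)$. By Lemma \ref{lem:phi} and dominated
convergence,
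\[
\frac{\sigma^{k^2}}{f(w_c)^k}T_k[1]\to H_k[1],\qquad
\frac{\sigma^{k^2-1}}{f(w_c)^{k-1}}T_{k-1}\bigl[(1-e^{-s/\sigma}y/w)(1-w/y)\bigr]
\to H_{k-1}[(p-x)(p-x-\ii s)].
\]

The left-hand sides are holomorphic in $(D,s)$ and uniformly bounded, so the
convergence is locally uniform. At $D=0$, $H_k[1]$ is a Hankel determinant of a
Gaussian weight and is positive. The denominators are therefore bounded away
from zero on a small ball. Since $\sigma(1-e^{-s/\sigma})\to s$, we conclude
that $f(w_c)\calD_{P_D}(\omega(p))$ is $O(|s|)$ and converges to $\Xi(D,s)(p)$.
Finally, evaluate \eqref{eq:coord} at $2k-1$ fixed real points. The matrix of
this linear system tends to a Vandermonde matrix, so the bound and the
convergence pass to the coefficients.
\end{proof}

\subsection{Convergence of the generating function}
\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:Xi} and Cauchy's estimates, there is $s_k>0$ such that for
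$|s|<s_k$ the maps $\Xi_{N,\ell}(\cdot,s)$ and $\Xi(\cdot,s)$ send the ball
$\{\|D\|\le\delta_k\}$ into itself with Lipschitz constant at most $1/2$. Their
fixed points $D_s^{N,\ell}$ and $D_s$ are unique and holomorphic in $s$, and
$D_s^{N,\ell}\to D_s$. From now on, $W$ is built from $D_s^{N,\ell}$.

Fix $N$ and $\ell$, and let $\gamma=s/\sigma$ be real. Take $P$ from Theorem
\ref{thm:finite}, and let $D$ be associated with $\calD_P$. If $|\gamma|$ is
small enough, depending on $N$ and $\ell$, then $\|D\|\le\delta_k$ and the zeros
of $P$ lie inside $|w|=w_c$. By \eqref{eq:Bethe}, $P=P_D$. Thus $D$ is a fixed
point, and $D=D_s^{N,\ell}$. Integrating \eqref{eq:WH} over $|w|=w_c$ and using
\eqref{eq:three}, we get
\begin{equation}\label{eq:moments}
\oint\log W\frac{\dd w}{2\pi\ii}=-\Lambda(\gamma),\qquad
\oint\frac{\log W}w\frac{\dd w}{2\pi\ii}=-k\gamma,\qquad
\oint\frac{\log W}{w-1}\frac{\dd w}{2\pi\ii}=-\frac{kL\gamma}N.
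\end{equation}
The last two integrals are logarithms of $\widehat P(0)$ and $\widehat P(1)$.
They are real because $W$ has real coefficients, so there is no ambiguity of
branch.

The left-hand sides of \eqref{eq:moments} are holomorphic for $|s|<s_k$, and the
right-hand sides are real analytic on $\R$. By analytic continuation,
\eqref{eq:moments} holds for all $s\in(-s_k,s_k)$, an interval that does not
depend on $N$ and $\ell$.

We combine the three identities by means of
\[
1=\frac{(w-w_c)^2}{w(w-1)}+\frac{w_c^2}w-\frac{(w_c-1)^2}{w-1}.
\]
Since $w_c^2-(w_c-1)^2L/N=L/\ell$ and $w_c^2/(w_c-1)=L\sigma^2/\ell^2$, this
gives the exact formula
\begin{equation}\label{eq:exact}
\frac{\ell^2\sigma}L\Lambda\Bigl(\frac s\sigma\Bigr)-k\ell s
=-\int_{-\pi\sigma}^{\pi\sigma}\sigma^2\bigl(e^{\ii p/\sigma}-1\bigr)^2
\frac{w_c-1}{\omega(p)-1}\log W(\omega(p))\frac{\dd p}{2\pi}.
\end{equation}
The factor $(w_c-1)/(\omega(p)-1)$ has modulus at most $1$, and it tends to $1$
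because $L/(N\sigma)\to0$. By \eqref{eq:logW} and dominated convergence, the
right-hand side of \eqref{eq:exact} tends to $F_k(s)$. It is holomorphic and
uniformly bounded on $|s|<s_k$, so all derivatives converge locally uniformly.

It remains to compute $F_k'(0)$. At $D=0$, the Christoffel--Darboux formula
gives
\[
\frac{H_{k-1}[(p-x)^2]}{H_k[1]}=\sqrt{2\pi}\sum_{j<k}\frac{\mathrm{He}_j(p)^2}{j!},
\]
where $\mathrm{He}_j$ are the monic Hermite polynomials for $e^{-p^2/2}$. This
is $\partial_sD_s$ at $s=0$. Hence $F_k'(0)=-\sum_{j<k}(2j+1)=-k^2$.
\end{proof}

\subsection{One and two polymers}
The last two identities in \eqref{eq:moments} imply that
$\oint\frac{w-w_c}{w(w-1)}\log W\,\dd w=0$. Passing to the limit in this
relation and in the second identity of \eqref{eq:moments}, as in
\eqref{eq:exact}, we obtain
\begin{equation}\label{eq:sumrules}
\int_\R\log W_{D_s}(p)\frac{\dd p}{2\pi}=-ks,\qquad
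\int_\R p\log W_{D_s}(p)\,\dd p=0.
\end{equation}
For $k=1$, $D_s$ is a constant $B$. Expanding the logarithm in
\eqref{eq:sumrules} and in the definition of $F_1$ gives \eqref{eq:DL}.

\begin{proposition}\label{prop:k=2}
Let $k=2$. For small $s$ we have $W_{D_s}(p)=1-B(p^2+\kappa^2)e^{-p^2/2}$, where
$B\sim\sqrt{2\pi}\,s$ and $\kappa\to1$ as $s\to0$, and
\begin{equation}\label{eq:k=2}
\int_\R\log W_{D_s}\frac{\dd p}{2\pi}=-2s,\qquad
\int_\R\frac{\kappa\log W_{D_s}}{p^2+\kappa^2}\frac{\dd p}{2\pi}
=\log\frac{\kappa-s/2}{\kappa+s/2}.
\end{equation}
Moreover, \eqref{eq:F2} holds.
\end{proposition}

\begin{proof}
To first order, $D_s(p)=\sqrt{2\pi}\,s(p^2+1)$. So for small $s\ne0$ we can
write $D_s=B(p^2+\beta p+\kappa^2)$ with $\beta\to0$ and $\kappa\to1$. Pairing
$p$ with $-p$ shows that the second integral in \eqref{eq:sumrules} is
$-B\beta(\sqrt{2\pi}+o(1))$. Hence $\beta=0$.

Write $R:=R_{D_s}$ and $\mu_n:=\int x^nR(x)e^{-x^2/2}\dd x/(2\pi)$. The function
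$R$ is bounded and continuous up to the real line, so we may integrate over
$\R$. Equation \eqref{eq:fixed} reads
\[
D_s(p)=s\,\frac{\mu_0p^2-(2\mu_1+\ii s\mu_0)p+\mu_2+\ii s\mu_1}{\mu_0\mu_2-\mu_1^2}.
\]
Therefore $\mu_1=-\ii s\mu_0/2$ and $B\mu_0=s/(\kappa^2-s^2/4)$.

By the Plemelj formula, $RW_{D_s}$ extends holomorphically to the upper
half-plane. Both $R$ and $RW_{D_s}$ are $1+O(1/|x|)$ in their half-planes, and
their difference on $\R$ is $RD_se^{-x^2/2}$. Cauchy's formula gives
\[
R(-\ii\kappa)=1-\frac1{2\pi\ii}\int_\R\frac{R(x)D_s(x)e^{-x^2/2}}{x+\ii\kappa}\dd x
=1+\ii B(\mu_1-\ii\kappa\mu_0)=\frac{\kappa+s/2}{\kappa-s/2}.
\]
Since $W_{D_s}$ is even, the definition of $R$ turns this into the second
equation of \eqref{eq:k=2}.

For the expansion, put $S:=\sqrt{2\pi}\,s$, $V:=B\kappa^2$, $\alpha_2:=2^{-3/2}$
and $\alpha_3:=3^{-3/2}$. Expanding the logarithms, we find up to $O(S^4)$ that
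\begin{align*}
2S&=B+V+\alpha_2\bigl(\tfrac34B^2+BV+V^2\bigr)+\tfrac{32}9\alpha_3S^3,\\
S+\tfrac1{24\pi}S^3&=V+\alpha_2\bigl(\tfrac12BV+V^2\bigr)+2\alpha_3S^3,\\
-\sqrt{2\pi}F_2&=3B+V+\alpha_2\bigl(\tfrac{15}8B^2+\tfrac32BV+\tfrac12V^2\bigr)
+\tfrac{116}{27}\alpha_3S^3.
\end{align*}
Eliminating $B$ and $V$ gives
\[
-\sqrt{2\pi}F_2=4S-\tfrac{11}8\alpha_2S^2
+\bigl(\tfrac{61}{128}-\tfrac{64}{27}\alpha_3-\tfrac1{12\pi}\bigr)S^3+O(S^4),
\]
which is \eqref{eq:F2}.
\end{proof}

\appendix
\section{Some identities for Toeplitz determinants}\label{sec:app}

The following facts on Laurent biorthogonal polynomials are standard; see for
example \cite{KMZ}. We prove them in our normalization.

\begin{lemma}\label{lem:Toeplitz}
Let $\langle\cdot\rangle$ be a linear functional on Laurent polynomials such
that $T_a[1]\ne0$ and $T_a[y]\ne0$ for $a\le N$. Define $r_a,d_a,c_a$ by
\eqref{eq:coeff} with $X_{a,i}=T_a[1]$ and $X_{a,i+1}=T_a[y]$. Put
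$A_a(w):=T_a[w-y]/T_a[1]$ and $\lambda_a:=\langle yA_a\rangle$.
\begin{enumerate}[(i)]
\item $A_a$ is the unique monic polynomial of degree $a$ with
$\langle y^{-j}A_a\rangle=0$ for $0\le j<a$, and $A_a(0)=(-1)^ar_a$. For $a<N$
we have $\lambda_a=(-1)^aT_{a+1}[y]/T_a[1]$. In particular,
$\lambda_a=-c_a\lambda_{a-1}$ for $1\le a<N$.
\item The polynomials $A_a$ satisfy \eqref{eq:rec}.
\item For $1\le k\le N$,
\begin{equation}\label{eq:CD}
wA_k(x)A_{k-1}(w)-xA_{k-1}(x)A_k(w)
=(x-w)\lambda_{k-1}x^{k-1}\frac{T_{k-1}[(1-y/x)(1-w/y)]}{T_k[1]}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Row operations show that $T_a[w-y]$ is the determinant of size $a+1$ whose
$r$-th row is $(\langle y^{r-1}\rangle,\dots,\langle y^{r-a}\rangle,w^{r-1})$.
Applying the functional to the last column gives the orthogonality relations and
the value of $\lambda_a$. Uniqueness follows from $T_a[1]\ne0$.

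(ii) The case $a=0$ is immediate. For $a\ge1$, the polynomial
$A_{a+1}-(w-d_a)A_a-c_awA_{a-1}$ has degree at most $a$ and vanishes at zero.
Write it as $wJ(w)$. By (i), $\langle y^{1-j}J\rangle=0$ for $0\le j<a$. Since
$T_a[y]\ne0$, we get $J=0$.

(iii) Let $S(x)$ be the left-hand side of \eqref{eq:CD}. It has degree at most
$k$, vanishes at $x=w$, and satisfies $\langle y^{-j}S(y)\rangle=0$ for
$1\le j<k$. So $S(x)/(x-w)$ satisfies the orthogonality relations in (i), with
$a=k-1$, for the functional $g\mapsto\langle g(y)(w-y)/y\rangle$. The
determinant $T_{k-1}[(w-y)/y]$ of this functional is non-zero at $w=0$, and
hence for all but finitely many $w$. For such $w$,
\[
S(x)=C(x-w)T_{k-1}[(x-y)(w-y)/y]
\]
with $C$ independent of $x$. Setting $x=0$ gives
$C=T_k[y]/(T_k[1]T_{k-1}[1])=(-1)^{k-1}\lambda_{k-1}/T_k[1]$. This is
\eqref{eq:CD}, because $(x-y)(w-y)/y=-x(1-y/x)(1-w/y)$.
\end{proof}

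\end{document}
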